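\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\SA}{\operatorname{S}(A_{\natural})}
\newcommand{\rep}{\operatorname{Rep}_N(A)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\dbr}[2]{\{\!\!\{#1,#2\}\!\!\}}
\newcommand{\pb}[2]{\langle #1,#2\rangle}

\title{Coupled double Poisson brackets via formal matrix entries}
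\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Safonkin has shown that Ginzburg--Schedler's wheeled Poisson brackets on the double coordinate ring $\OO(A)$ of an associative algebra $A$ correspond bijectively to pairs of coupled double Poisson brackets on $A$. We give a short, self-contained proof. We realize $\OO(A)$ as the multilinear part of an ordinary symmetric algebra, generated by formal traces and formal matrix entries with no matrix relations imposed. The twisted axioms then become the ordinary ones, the inverse map is the extension of a bilinear map to a biderivation, and the three coupling identities are coefficients of a single ordinary Jacobiator. The proof needs no finiteness assumption on $A$ and works over any field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kontsevich--Rosenberg principle \cite{KR} asks that a Poisson structure on an associative algebra $A$ produce Poisson brackets between the matrix entries $a_{ij}$, $a\in A$, on every representation scheme $\rep$. Van den Bergh's double Poisson brackets \cite{VdB} do this, and so do the right double Poisson brackets of Fairon and McCulloch \cite{FM}. Both are operations on $A$ itself. The wheeled, or \textit{di-twisted}, Poisson brackets of Ginzburg and Schedler \cite{GS} do it too, but they are defined on a much larger graded algebra, the double coordinate ring $\OO(A)$.

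Safonkin \cite{Saf26} found the exact relation between these notions. He allowed the first two kinds of brackets to take values in $A\otimes A\otimes\Sym(A/[A,A])$, called a pair of them \textit{coupled} when it satisfies three identities of Jacobi type, and obtained the following result.

\begin{theorem}[{\cite[Theorem 3.6]{Saf26}; Theorem \ref{main} below}]
The formula
\[
\{a,b\}=\dbr ab_{\id}\otimes\id+\dbr ab_{(12)}\otimes(12),\qquad a,b\in A,
\]
sets up a bijection between di-twisted brackets on $\OO(A)$ and pairs formed by a right double bracket and a double bracket on $A$. The di-twisted bracket is Poisson if and only if the pair is coupled.
\end{theorem}

The only proof we know of is the one in \cite[Section 4]{Saf26}, and it works inside $\OO(A)$. The inverse map is given there by a closed formula with seven groups of terms. One has to check the twisted axioms for this formula and then establish the derivation properties of the twisted Jacobiator; these verifications are largely left to the reader. A long computation gives the six components of the Jacobiator on $A$. Two related results are known. Fern\'andez and Herscovich \cite[Proposition 6.8]{FH} extended Van den Bergh's brackets to $\OO(A)$, as announced in \cite[Remark 3.5.19]{GS}, using their monoidal category of generalized wheelspaces. Fairon and Safonkin \cite[Theorem B]{FS} proved an analog of the bijection for derivations.

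In this paper we move the whole problem to an ordinary commutative algebra. The coordinate rings of the schemes $\rep$ are used in this way in \cite{Saf25}, but they see only a quotient of $\OO(A)$, which is zero for the Weyl algebra. We use instead the symmetric algebra $P$ on symbols $\overline a$ and $a_{ij}$, $i,j\in\ZZ$, \emph{without} the relations $(ab)_{ij}=\sum_p a_{ip}b_{pj}$. Then $\OO(A)_n$ is exactly the span of the monomials in which the rows and the columns are $1,\ldots,n$, each taken once. The multiplication of $A$ is remembered by the contractions $a_{ip}b_{pj}\mapsto(ab)_{ij}$ and $a_{pp}\mapsto\overline a$.

Since $P$ is free, a bracket of generators extends to a biderivation, and no formula for the extension is needed. The block permutations in the twisted axioms merely rename indices, so twisted skew-symmetry, the twisted Leibniz rules and the twisted Jacobiator become the usual ones. What remains is a short calculation with contractions (Lemmas \ref{leibniz} and \ref{extension}) and one application of the ordinary Leibniz rule, from which the coupling identities are read off (Lemma \ref{jacobi}). Beyond the definitions we use only two elementary facts about biderivations. The standing assumptions of \cite{Saf26}, that $A$ is finitely generated and the field is algebraically closed of characteristic zero, are not needed.

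The ingredients have precedents. Viewing a twisted commutative algebra as the multilinear part of a commutative one is the standard Schur--Weyl dictionary, see \cite{SS}; we use it for rows and columns at once. Calculation with formal indices goes back to Penrose \cite{Pen} and is applied to wheeled PROPs in \cite{DM}. Poisson algebras freely generated by matrix entries and traces arise, for linear double brackets on free algebras, in the work of Olshanski \cite{Ols} and of Olshanski and Safonkin \cite{OS}, who point out that Van den Bergh's formula does not require the matrix relations \cite[Section 5.4]{OS}. Jacobiators of matrix entries on $\rep$ are computed in \cite[Section 7.5]{VdB}, and the symmetry that reduces six identities to three is \cite[Remark 4.3]{Saf26}. Our contribution is to use $P$ with its contractions as a faithful model of $\OO(A)$ and to derive the theorem from it.

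\medskip

\textbf{Outline of the paper.} Sections \ref{sec_prelim} and \ref{sec_coupled} collect the definitions and state the theorem, together with the corollary that the coupling identities can be tested on generators. The whole proof is in Section \ref{sec_proof}.

\section{Preliminaries and notation}\label{sec_prelim}

We fix a field $\kk$ and a unital associative $\kk$-algebra $A$. The class of $a\in A$ in $A_\natural=A/[A,A]$ is written $\overline a$, and $\Sym(V)$ is the symmetric algebra of a vector space $V$. The symmetric group $S(n)$ acts on $A^{\otimes n}\otimes\SA$ by
\[
w(a_1\otimes\ldots\otimes a_n\otimes f)=a_{w^{-1}(1)}\otimes\ldots\otimes a_{w^{-1}(n)}\otimes f.
\]
We write $t=t'\otimes t''\otimes t'''$ for $t\in A\otimes A\otimes\SA$, omitting the summation sign, and likewise for $A\otimes\SA$.

\subsection{The double coordinate ring}

Following \cite{GS}, \cite{Saf26}, put
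\[
\OO(A)=\bigoplus_{n\geq0}\OO(A)_n,\qquad \OO(A)_n=A^{\otimes n}\otimes\SA\otimes\kk[S(n)],
\]
and write $|\alpha|=n$ for $\alpha\in\OO(A)_n$. We identify $a\in A$ with $a\otimes1\otimes\id\in\OO(A)_1$. There are three structures on $\OO(A)$.
\begin{itemize}
\item The product, which we denote by $\times$, is
\[
(\mathbf a\otimes f\otimes u)\times(\mathbf b\otimes g\otimes v)=(\mathbf a\otimes\mathbf b)\otimes fg\otimes(u\times v),
\]
where $u\times v\in S(n)\times S(m)\subset S(n+m)$.

\item The $S(n)$-bimodule structure on $\OO(A)_n$ is $w\cdot(\mathbf a\otimes f\otimes u)\cdot v=w(\mathbf a\otimes f)\otimes wuv$. We set $\Ad(w)\alpha=w\cdot\alpha\cdot w^{-1}$.

\item For $n\geq1$, the map $\pi\colon\OO(A)_n\to\OO(A)_{n-1}$ is given, with $k=u(1)$, by
\[
\pi(a_1\otimes\ldots\otimes a_n\otimes f\otimes u)=
\begin{cases}
a_2\otimes\ldots\otimes a_n\otimes\overline{a_1}f\otimes u_*,&k=1,\\
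a_2\otimes\ldots\otimes a_{k-1}\otimes a_1a_k\otimes a_{k+1}\otimes\ldots\otimes a_n\otimes f\otimes u_*,&k>1.
\end{cases}
\]
Here $u_*$ is obtained from $u$ by deleting $1$ from its cycle and lowering the other letters by one.
\end{itemize}

\subsection{Di-twisted brackets}

For $\tau\in S(r)$, let $\tau^{k_1,\ldots,k_r}$ be the permutation that cuts $1,\ldots,k_1+\ldots+k_r$ into consecutive blocks of lengths $k_1,\ldots,k_r$ and moves the $i$-th block to the $\tau(i)$-th place.

\begin{definition}[{\cite{GS}, \cite[Definition 2.7]{Saf26}}]
A \textit{di-twisted bracket} is a family of $S(n)\times S(m)$-bimodule maps $\{-,-\}\colon\OO(A)_n\otimes\OO(A)_m\to\OO(A)_{n+m}$ such that, for homogeneous $\alpha,\beta,\gamma$,\footnote{The restriction $|\alpha|\geq1$ in \eqref{D1} is implicit in \cite{Saf26}. Imposing \eqref{D1} with $\pi(\alpha)=0$ for $|\alpha|=0$ would force $\{\overline a,\overline b\}=0$, and would exclude even the double bracket $\dbr xy=1\otimes1$ on $\kk\langle x,y\rangle$.}
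\begin{align}
\{\pi(\alpha),\beta\}&=\pi\{\alpha,\beta\}\qquad\text{if }|\alpha|\geq1,\tag{D1}\label{D1}\\
\{\alpha,\beta\}&=-\Ad\bigl((12)^{|\beta|,|\alpha|}\bigr)\{\beta,\alpha\},\tag{D2}\label{D2}\\
\{\alpha,\beta\times\gamma\}&=\{\alpha,\beta\}\times\gamma+\Ad\bigl((12)^{|\beta|,|\alpha|,|\gamma|}\bigr)\bigl(\beta\times\{\alpha,\gamma\}\bigr),\tag{D3}\label{D3}\\
\{\alpha\times\beta,\gamma\}&=\Ad\bigl((23)^{|\alpha|,|\gamma|,|\beta|}\bigr)\bigl(\{\alpha,\gamma\}\times\beta\bigr)+\alpha\times\{\beta,\gamma\}.\tag{D4}\label{D4}
\end{align}
It is \textit{Poisson} if in addition
\begin{equation}\tag{D5}\label{D5}
\{\alpha,\{\beta,\gamma\}\}+\Ad\bigl((123)^{|\beta|,|\gamma|,|\alpha|}\bigr)\{\beta,\{\gamma,\alpha\}\}+\Ad\bigl((132)^{|\gamma|,|\alpha|,|\beta|}\bigr)\{\gamma,\{\alpha,\beta\}\}=0.
\end{equation}
\end{definition}

\subsection{Ordinary biderivations}\label{sec_bider}

We need two standard facts. First, a skew-symmetric bilinear map $V\times V\to\Sym(V)$ extends uniquely to a skew-symmetric biderivation $\pb--$ of $\Sym(V)$. Second, its Jacobiator
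\[
\Jac(F,G,H)=\pb F{\pb GH}+\pb G{\pb HF}+\pb H{\pb FG}
\]
is skew-symmetric and is a derivation in each argument. Indeed, $\Jac(F,G,-)$ is the commutator of the derivations $\pb F-$ and $\pb G-$ minus the derivation $\pb{\pb FG}-$.

\section{Coupled double Poisson brackets}\label{sec_coupled}

\begin{definition}[{\cite[Definition 3.2]{Saf26}}]\label{def_pair}
Let $\dbr--_x\colon A\otimes A\to A\otimes A\otimes\SA$, $x\in S(2)$, be linear maps with $\dbr ab_x=-(12)\dbr ba_x$. Then $\dbr--_{\id}$ is a \textit{right double bracket} and $\dbr--_{(12)}$ is a \textit{double bracket} if, respectively,
\begin{equation}\label{rules}
\begin{aligned}
\dbr{ab}c_{\id}&=\dbr ac_{\id}\,(b\otimes1\otimes1)+(a\otimes1\otimes1)\,\dbr bc_{\id},\\
\dbr{ab}c_{(12)}&=\dbr ac_{(12)}\,(b\otimes1\otimes1)+(1\otimes a\otimes1)\,\dbr bc_{(12)},
\end{aligned}
\end{equation}
where the products are taken factor by factor.
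\end{definition}

In \cite{Saf26} these Leibniz rules are written in the second argument; skew-symmetry converts one form into the other.

Given such a pair and $a\in A$, let $\partial_a\colon\SA\to A\otimes\SA$ be the derivation with
\begin{equation}\label{partial}
\partial_a\overline b=\dbr ab'_{\id}\otimes\overline{\dbr ab''_{\id}}\,\dbr ab'''_{\id}+\dbr ab''_{(12)}\dbr ab'_{(12)}\otimes\dbr ab'''_{(12)}.
\end{equation}
The proof of Lemma \ref{extension} will show that the right-hand side depends on $b$ only through $\overline b$. For $x,y\in S(2)$ we define three functions of $(a,b,c)$ with values in $A^{\otimes3}\otimes\SA$: writing $t=\dbr bc_x$, put
\[
L_{x,y}=\dbr a{t'}_y\otimes t''\otimes t''',\qquad
R_{x,y}=t'\otimes\dbr a{t''}_y\otimes t''',\qquad
U_x=t'\otimes t''\otimes\partial_at''',
\]
where all factors from $\SA$ are moved to the end and multiplied. For any function $X$ of this kind, let
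\[
(\Cyc X)(a,b,c)=X(a,b,c)+(123)X(b,c,a)+(132)X(c,a,b).
\]

\begin{definition}[{\cite[Definition 3.3]{Saf26}}]
The two brackets are \textit{coupled double Poisson brackets} if, for all $a,b,c\in A$,
\begin{gather}
\Cyc\bigl(L_{\id,\id}+(12)R_{\id,\id}+(123)U_{\id}\bigr)(a,b,c)=0,\tag{C1}\label{C1}\\
L_{\id,(12)}(a,b,c)+(13)R_{\id,(12)}(b,c,a)+\bigl((132)L_{(12),\id}+(23)R_{(12),\id}+U_{(12)}\bigr)(c,a,b)=0,\tag{C2}\label{C2}\\
\bigl(\Cyc L_{(12),(12)}\bigr)(a,b,c)=0.\tag{C3}\label{C3}
\end{gather}
\end{definition}

\begin{remark}
In the notation of \cite{Saf26}, $L_{x,y}$ and $R_{x,y}$ are $\dbr a{\dbr bc_x}_y^{\mathrm{left}}$ and $\dbr a{\dbr bc_x}_y^{\mathrm{right}}$, and $U_x$ is the sum over $y$ of $\dbr a{\dbr bc_x}_y^{\mathrm{aux}}$. Since $(123)(12)=(12)(132)$ and $(132)(12)=(12)(123)$, our \eqref{C1}--\eqref{C3} agree term by term with the identities 1)--3) given there.
\end{remark}

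\begin{theorem}[{\cite[Theorem 3.6]{Saf26}}]\label{main}
For a di-twisted bracket on $\OO(A)$, define two linear maps $A\otimes A\to A\otimes A\otimes\SA$ by
\begin{equation}\label{restriction}
\{a,b\}=\dbr ab_{\id}\otimes\id+\dbr ab_{(12)}\otimes(12),\qquad a,b\in A.
\end{equation}
Then $\dbr--_{\id}$ is a right double bracket and $\dbr--_{(12)}$ is a double bracket. Every pair of such brackets arises from exactly one di-twisted bracket, and the latter is Poisson if and only if the pair is coupled.
\end{theorem}

\begin{corollary}[{\cite[Corollary 3.8]{Saf26}}]\label{generators}
A pair that satisfies \eqref{C1}--\eqref{C3} for all $a,b,c$ in a generating set of $A$ is coupled.
\end{corollary}

\section{Proof of Theorem \ref{main} and Corollary \ref{generators}}\label{sec_proof}

For $i,j\in\ZZ$ let $A_{ij}=\{a_{ij}\mid a\in A\}$ be a copy of the vector space $A$, and set
\[
P=\Sym\Bigl(A_\natural\oplus\bigoplus_{i,j\in\ZZ}A_{ij}\Bigr).
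\]
We call $\overline a$ a \textit{trace}, and $a_{ij}$ an \textit{entry} with \textit{row} $i$ and \textit{column} $j$. A \textit{monomial} is a product of traces and entries. We use two kinds of operations on $P$.

\textit{Relabelings.} Any two maps $\rho,\kappa\colon\ZZ\to\ZZ$, injective or not, define an algebra endomorphism $a_{ij}\mapsto a_{\rho(i)\kappa(j)}$, $\overline a\mapsto\overline a$. The shift $a_{ij}\mapsto a_{i+1,j+1}$ is denoted by $s$. Elements of $S(n)$ are regarded as maps of $\ZZ$ that fix all other integers.

\textit{Contractions.} For $p\in\ZZ$, let $P_p$ be the span of the monomials in which the index $p$ does not occur. Let $M_p$ be the span of those in which it occurs exactly once as a row and exactly once as a column. Then
\[
M_p=P_p\otimes\Bigl(A_{pp}\oplus\bigoplus_{i,j\neq p}A_{ip}\otimes A_{pj}\Bigr),
\]
so there is a unique $P_p$-linear map $\pi_p\colon M_p\to P_p$ with $\pi_p(a_{pp})=\overline a$ and $\pi_p(a_{ip}b_{pj})=(ab)_{ij}$. For $p\neq q$ we have
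\begin{equation}\label{commute}
\pi_p\pi_q=\pi_q\pi_p\quad\text{on }M_p\cap M_q.
\end{equation}
This is clear for a monomial in which no entry carries both indices. Otherwise, up to exchanging $p$ and $q$, the entries carrying them form a product $a_{ip}b_{pq}c_{qj}$ or $a_{pq}b_{qp}$. Both orders of contraction give $(abc)_{ij}$ in the first case and $\overline{ab}=\overline{ba}$ in the second.

\begin{lemma}\label{model}
The map
\[
a_1\otimes\ldots\otimes a_n\otimes f\otimes u\longmapsto(a_1)_{u^{-1}(1),1}\cdots(a_n)_{u^{-1}(n),n}\,f
\]
identifies $\OO(A)_n$ with the span of the monomials whose rows and columns are $1,\ldots,n$, each taken once. Under this identification, $\alpha\times\beta=\alpha\,s^{|\alpha|}(\beta)$ and $\pi=s^{-1}\pi_1$, and $w\cdot\alpha\cdot v$ is obtained from $\alpha$ by relabeling the columns by $w$ and the rows by $v^{-1}$. In particular, $\Ad(w)$ relabels both by $w$.
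\end{lemma}

\begin{proof}
The span is the direct sum of the spaces $A_{u^{-1}(1),1}\otimes\ldots\otimes A_{u^{-1}(n),n}\otimes\SA$ over $u\in S(n)$. This gives the first claim, and the formula for $\times$ is immediate. Let $k=u(1)$. The map $\pi_1$ replaces $(a_1)_{11}$ by $\overline{a_1}$ if $k=1$, and replaces $(a_1)_{u^{-1}(1),1}(a_k)_{1k}$ by $(a_1a_k)_{u^{-1}(1),k}$ if $k>1$. After lowering the indices by one, this is $\pi$. Finally, in $w\cdot\alpha\cdot v$ the element $a_r$ has column $w(r)$ and row $(wuv)^{-1}w(r)=v^{-1}u^{-1}(r)$.
\end{proof}

From now on we regard $\OO(A)$ as a subspace of $P$. For $t\in A\otimes A\otimes\SA$ write $t_{ij,kl}=t'_{ij}t''_{kl}t'''\in P$. Given any two linear maps $\dbr--_{\id}$ and $\dbr--_{(12)}$, we add the formulas of Fairon--McCulloch and Van den Bergh and set
\begin{equation}\label{entries}
\pb{a_{ij}}{b_{kl}}=\bigl(\dbr ab_{\id}\bigr)_{ij,kl}+\bigl(\dbr ab_{(12)}\bigr)_{kj,il}.
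\end{equation}
Both terms have rows $i,k$ and columns $j,l$, and the formula commutes with relabelings. The right-hand side of \eqref{restriction} is $\pb{a_{11}}{b_{22}}$.

\begin{lemma}\label{leibniz}
The Leibniz rules \eqref{rules} imply that, for $p\notin\{i,j,k,l\}$,
\begin{equation}\label{contracted}
\pb{(ab)_{ij}}{c_{kl}}=\pi_p\bigl(\pb{a_{ip}}{c_{kl}}\,b_{pj}+a_{ip}\pb{b_{pj}}{c_{kl}}\bigr).
\end{equation}
Conversely, they follow from \eqref{contracted} with $(p,i,j,k,l)=(1,2,2,3,3)$.
\end{lemma}

\begin{proof}
By \eqref{entries}, the argument of $\pi_p$ is
\[
\bigl(\dbr ac_{\id}\bigr)_{ip,kl}\,b_{pj}+a_{ip}\bigl(\dbr bc_{\id}\bigr)_{pj,kl}
+\bigl(\dbr ac_{(12)}\bigr)_{kp,il}\,b_{pj}+a_{ip}\bigl(\dbr bc_{(12)}\bigr)_{kj,pl}.
\]
It contracts to $X_{ij,kl}+Y_{kj,il}$, where $X$ and $Y$ are the two right-hand sides in \eqref{rules}. This proves the first claim. The converse holds because $X_{22,33}+Y_{32,23}=s\bigl(X\otimes\id+Y\otimes(12)\bigr)$ determines $X$ and $Y$.
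\end{proof}

In the next two lemmas we fix a right double bracket and a double bracket.

\begin{lemma}\label{extension}
Formula \eqref{entries} extends to a skew-symmetric biderivation $\pb--$ of $P$ with the following properties.
\begin{enumerate}
\item[(a)] It commutes with relabelings. For monomials $F,G$, the bracket $\pb FG$ is a sum of monomials with the same rows and the same columns as $FG$, counted with multiplicity.
\item[(b)] $\pb{a_{ij}}f=(\partial_af)'_{ij}\,(\partial_af)''$ for $f\in\SA$.
\item[(c)] $\pb{\pi_pF}G=\pi_p\pb FG$ for $F\in M_p$ and $G\in P_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{entries} is skew-symmetric because $((12)t)_{ij,kl}=t_{kl,ij}$. For traces we put
\begin{equation}\label{traces}
\pb{\overline a}{c_{kl}}=-\pb{c_{kl}}{\overline a}=\pi_p\pb{a_{pp}}{c_{kl}},\qquad
\pb{\overline a}{\overline c}=\pi_q\pi_p\pb{a_{pp}}{c_{qq}},
\end{equation}
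where $p\neq q$ are any indices other than $k,l$; their choice does not affect the result. By \eqref{contracted},
\[
\pi_q\pb{(ab)_{qq}}{c_{kl}}=\pi_q\pi_p\bigl(\pb{a_{qp}}{c_{kl}}\,b_{pq}+a_{qp}\pb{b_{pq}}{c_{kl}}\bigr).
\]
By \eqref{commute}, the right-hand side does not change when $(a,p)$ and $(b,q)$ are exchanged. Hence both expressions in \eqref{traces} depend on $a$ only through $\overline a$. The second is skew-symmetric, again by \eqref{commute}, so it depends on $c$ only through $\overline c$. The bracket is now defined on all generators and extends to $P$ by Section \ref{sec_bider}.

Contracting \eqref{entries} with $k=l=q$ gives $\pb{a_{ij}}{\overline b}=g'_{ij}g''$, where $g$ is the right-hand side of \eqref{partial}. Thus $\partial_a$ is well defined. Since also $\pb{\overline a}{\overline c}\in\SA$, properties (a) and (b) hold on generators, and hence everywhere by the Leibniz rule.

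The difference of the two sides of (c) is $P_p$-linear in $F$ and is a derivation in $G$. So we may take $F=a_{pp}$ or $F=a_{ip}b_{pj}$, and $G=c_{kl}$ or $G=\overline c$. For $F=a_{pp}$ the claim is the definition \eqref{traces}; by skew-symmetry this case gives $\pb H{\overline c}=\pi_q\pb H{c_{qq}}$ for all $H\in P_q$. For $F=a_{ip}b_{pj}$ and $G=c_{kl}$ the claim is \eqref{contracted}. These two cases and \eqref{commute} give the remaining one: for $F=a_{ip}b_{pj}$ and $q\notin\{i,j,p\}$,
\[
\pb{\pi_pF}{\overline c}=\pi_q\pb{\pi_pF}{c_{qq}}=\pi_q\pi_p\pb F{c_{qq}}=\pi_p\pb F{\overline c}.\qedhere
\]
\end{proof}

Let $\Jac$ be the Jacobiator of this biderivation. It commutes with relabelings, and (c) gives
\begin{equation}\label{jac_contraction}
\Jac(\pi_pF,G,H)=\pi_p\Jac(F,G,H),\qquad F\in M_p,\quad G,H\in P_p.
\end{equation}
Put $J(a,b,c)=\Jac(a_{11},b_{22},c_{33})$. By (a), this is an element of $\OO(A)_3$.

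\begin{lemma}\label{jacobi}
For any subset $\mathcal G\subset A$, the function $J$ vanishes on $\mathcal G^3$ if and only if \eqref{C1}--\eqref{C3} hold on $\mathcal G^3$.
\end{lemma}

\begin{proof}
For $x\in S(2)$ let $x^{ij}\in S(3)$ be $x$ acting on the letters $i,j$. The bracket $\pb{b_{22}}{c_{33}}$ is the sum over $x$ of the products $t'_{22}t''_{33}t'''$, $t=\dbr bc_x$, with the rows relabeled by $x^{23}$. Let the derivation $\pb{a_{11}}-$ act on the three factors in turn. By \eqref{entries}, Lemma \ref{extension}(b) and Lemma \ref{model},
\[
\pb{a_{11}}{\pb{b_{22}}{c_{33}}}=\sum_{x,y}L_{x,y}\otimes y^{12}x^{23}+\sum_{x,y}\bigl((12)R_{x,y}\bigr)\otimes y^{13}x^{23}+\sum_x\bigl((123)U_x\bigr)\otimes x^{23}.
\]
Denote by $T_\tau$ the coefficient of $\tau\in S(3)$ in this sum. Then
\begin{gather*}
T_{\id}=L_{\id,\id}+(12)R_{\id,\id}+(123)U_{\id},\qquad
T_{(23)}=L_{(12),\id}+(12)R_{(12),\id}+(123)U_{(12)},\\
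T_{(12)}=L_{\id,(12)},\qquad T_{(13)}=(12)R_{\id,(12)},\qquad T_{(123)}=L_{(12),(12)}.
\end{gather*}
Let $\sigma=(123)$. The other two terms of $J$ are obtained from the first by substituting $(b,c,a)$ and $(c,a,b)$ and applying $\Ad(\sigma)$ and $\Ad(\sigma^{-1})$, respectively. So the coefficient of $\tau$ in $J$ is
\[
J_\tau(a,b,c)=T_\tau(a,b,c)+\sigma\,T_{\sigma^{-1}\tau\sigma}(b,c,a)+\sigma^{-1}\,T_{\sigma\tau\sigma^{-1}}(c,a,b).
\]
Thus $J_{\id}=\Cyc T_{\id}$ and $J_{(123)}=\Cyc T_{(123)}$ are the left-hand sides of \eqref{C1} and \eqref{C3}. The coefficient
\[
J_{(12)}(a,b,c)=T_{(12)}(a,b,c)+\sigma\,T_{(13)}(b,c,a)+\sigma^{-1}\,T_{(23)}(c,a,b)
\]
is the left-hand side of \eqref{C2}, because $\sigma(12)=(13)$ and $\sigma^{-1}(12)=(23)$.

Since $\Jac$ is skew-symmetric, $\Ad(w)J(a,b,c)$ equals, up to sign, $J$ with its arguments permuted. Hence if $J_\tau$ vanishes on $\mathcal G^3$, so does $J_{w\tau w^{-1}}$. Every element of $S(3)$ is conjugate to $\id$, $(12)$ or $(123)$, and the lemma follows.
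\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textit{Restriction.} Take a di-twisted bracket, define two maps by \eqref{restriction}, and use the notation \eqref{entries}. The maps are skew-symmetric by \eqref{D2}. By \eqref{D4} and Lemma \ref{model},
\[
\{a\times b,c\}=\pb{a_{11}}{c_{33}}\,b_{22}+a_{11}\pb{b_{22}}{c_{33}}.
\]
Multiply by $(12)$ on the right, that is, exchange rows $1$ and $2$, and apply $\pi_1=s\pi$. Since $\pi\bigl((a\times b)\cdot(12)\bigr)=ab$, the bimodule property and \eqref{D1} turn the left-hand side into $s\{ab,c\}=\pb{(ab)_{22}}{c_{33}}$. The result is \eqref{contracted} with $(p,i,j,k,l)=(1,2,2,3,3)$, so Lemma \ref{leibniz} gives the Leibniz rules \eqref{rules}.

\smallskip
\textit{Uniqueness.} The axioms are linear in the bracket, so it suffices to show that $\{A,A\}=0$ forces the bracket to vanish. The space $\OO(A)$ is spanned by the elements
\[
\bigl(a_1\times\ldots\times a_n\times\pi(b_1)\times\ldots\times\pi(b_r)\bigr)\cdot u,\qquad a_i,b_j\in A,\quad u\in S(n).
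\]
By the bimodule property, \eqref{D4} and \eqref{D1}, the equality $\{A,\beta\}=0$ therefore implies $\{\OO(A),\beta\}=0$. Apply this first to $\beta\in A$ and then, using \eqref{D2}, to any homogeneous $\beta$.

\smallskip
\textit{Existence.} Given a pair, take the biderivation of Lemma \ref{extension} and define
\[
\{\alpha,\beta\}=\pb\alpha{s^{|\alpha|}\beta}.
\]
This satisfies \eqref{restriction}. By Lemmas \ref{model} and \ref{extension}(a), it takes values in $\OO(A)_{|\alpha|+|\beta|}$ and is a bimodule map. Put
\[
F=\alpha,\qquad G=s^{|\alpha|}\beta,\qquad H=s^{|\alpha|+|\beta|}\gamma.
\]
If $|\alpha|\geq1$, then $F\in M_1$ and $G\in P_1$, and \eqref{D1} is Lemma \ref{extension}(c) with $p=1$, followed by $s^{-1}$.

In each term of \eqref{D2}--\eqref{D5}, the operations $\times$ and $\{-,-\}$ place the arguments on consecutive blocks of indices in the order in which they are written. The operator $\Ad$ in front of the term is the relabeling that restores the order $\alpha,\beta,\gamma$. Relabelings commute with the product and the bracket of $P$, so the term equals the same expression in $F,G,H$ with $\Ad$ erased. For example,
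\[
\Ad\bigl((123)^{|\beta|,|\gamma|,|\alpha|}\bigr)\{\beta,\{\gamma,\alpha\}\}
=\Ad\bigl((123)^{|\beta|,|\gamma|,|\alpha|}\bigr)\pb\beta{\pb{s^{|\beta|}\gamma}{s^{|\beta|+|\gamma|}\alpha}}
=\pb G{\pb HF}.
\]
Consequently \eqref{D2}--\eqref{D4} read
\[
\pb FG=-\pb GF,\qquad\pb F{GH}=\pb FGH+G\pb FH,\qquad\pb{FG}H=\pb FHG+F\pb GH,
\]
and these hold by construction. In the same way, the left-hand side of \eqref{D5} is $\Jac(F,G,H)$.

\smallskip
\textit{The Jacobi identity.} If \eqref{D5} holds, then taking $\alpha,\beta,\gamma\in A$ gives $J=0$, and the pair is coupled by Lemma \ref{jacobi}. Conversely, let the pair be coupled, so that $J=0$. Every triple of entries is a relabeling of a triple $(a_{11},b_{22},c_{33})$, so $\Jac$ vanishes on all triples of entries. A trace is $\overline a=\pi_p(a_{pp})$ with $p$ an unused index, so \eqref{jac_contraction} lets us replace the entries by traces, one at a time. Thus $\Jac$ vanishes on the generators of $P$. Being a derivation in each argument, it is zero, and \eqref{D5} holds. \qed

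\subsection{Proof of Corollary \ref{generators}}

By Lemma \ref{jacobi} and the skew-symmetry of $\Jac$, it is enough to show that for fixed $c,d\in A$ the space $B=\{a\in A\mid J(a,c,d)=0\}$ is a unital subalgebra. It contains $1$, since \eqref{rules} gives $\dbr1-_x=0$ and hence $\pb{1_{ij}}-=0$. If $a,b\in B$, then by relabeling the derivation $\Jac(-,c_{22},d_{33})$ kills $a_{10}$ and $b_{01}$. Now \eqref{jac_contraction} gives $J(ab,c,d)=\pi_0\Jac(a_{10}b_{01},c_{22},d_{33})=0$. \qed

\end{document}
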